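\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
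\newcommand{\cK}{\mathcal{K}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\Bz}{\mathrm{B}_{\mathrm{Zar}}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\MSN}{\mathrm{MS}^{\mathrm{Nis}}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\colim}{\operatorname*{colim}}

\title{Cohomology of the moduli stack of principal bundles without homotopy invariance}
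\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group of rank $r$ and torsion index $t$, and let $S$ be a qcqs derived scheme.
We show that the characteristic classes of $G$-bundles form a power series ring on $r$ generators in every oriented cohomology theory over $S$ in which $t$ is invertible, whether or not it is $\Aff^1$-invariant.
The case $G=\GL_n$ is a theorem of Annala and Iwasa.
We also show that the motivic spectrum of the stack of $G$-torsors is built from smooth projective $S$-schemes if and only if $t$ is invertible on $S$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a compact connected Lie group of rank $r$.
It follows from the work of Borel \cite{Bor} that
\[
	E^*(BK)\simeq\pi_*E[[y_1,\dotsc,y_r]]
\]
for every complex oriented theory $E$ in which the torsion primes of $K$ are invertible.
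For the general linear group, Annala and Iwasa \cite{AI1} proved an algebraic version of this formula which does not require $\Aff^1$-homotopy invariance.
They assumed the existence of transfers, and removed that assumption in \cite[Corollary 4.4.7]{AI2}.
With Hoyois they then showed that $\rB\GL_n$ and the infinite grassmannian have the same motivic spectrum \cite[Theorem 5.3]{AHI1}.
In this paper we extend the formula to all split reductive groups.
We also determine exactly when the classifying stack can be recovered from smooth projective schemes, as $\rB\GL_n$ is from grassmannians.

We work in the setting of \cite{AHI1}.
For a qcqs derived scheme $S$, the $\infty$-category $\MS_S$ of \textit{motivic spectra} is obtained from Zariski sheaves of spectra on $\Sm_S$ with elementary blowup excision by inverting the pointed projective line.
Its Nisnevich localization is denoted by $\MSN_S$, and the motivic spectrum of a stack $\cX$ by $\rM(\cX):=\Sigma^\infty_{\PP^1}\cX_+$.
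By an \textit{oriented ring spectrum} we mean an oriented homotopy commutative algebra in $\MS_S$.
Multiplicative localizing invariants, algebraic cobordism, and Hodge, syntomic and prismatic cohomology are examples.

Let $G$ be a split connected reductive group over $\ZZ$, with Borel subgroup $B$, split maximal torus $T\subset B$ of rank $r$, and Weyl group $W$.
Let $d_1,\dotsc,d_r$ be the degrees of the fundamental invariants of $W$ on $X^*(T)\otimes\mathbb{Q}$.
The \textit{torsion index} $t$ of $G$ is the least positive degree of a zero-cycle on $G/B$ which is an integral polynomial in the first Chern classes of the line bundles $L_\chi$, $\chi\in X^*(T)$.
Its prime divisors are the torsion primes of $G(\CC)$, cf.\ \cite[\S1]{Tot1}.
We write $\rB G$ for the stack of all $G$-torsors over $S$ and $\Bz G$ for the substack of Zariski locally trivial ones.

\begin{thm}[Theorem \ref{thm:borel} and Corollary \ref{cor:nis}]\label{thmA}
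Let $S$ be a qcqs derived scheme and $E$ an oriented ring spectrum in $\MS_S$ such that $t$ is invertible in $E^{0,0}(S)$.
Then there is a ring isomorphism
\[
	E^{**}(\Bz G)\simeq E^{**}(S)[[y_1,\dotsc,y_r]],\qquad \deg y_i=(2d_i,d_i).
\]
If $E$ satisfies Nisnevich descent, then this ring is also $E^{**}(\rB G)$.
\end{thm}

For $\GL_n$, $\SL_n$ and $\Sp_{2n}$ we have $t=1$ and $\Bz G=\rB G$.
So Theorem \ref{thmA} contains the theorem of Annala--Iwasa, and for every oriented $E$ it gives
\[
	E^{**}(\rB\SL_n)\simeq E^{**}(S)[[c_2,c_3,\dotsc,c_n]],\qquad
	E^{**}(\rB\Sp_{2n})\simeq E^{**}(S)[[c_2,c_4,\dotsc,c_{2n}]].
\]
No prime divisor $p$ of $t$ can be left uninverted, since the Hodge cohomology of $\rB G$ in characteristic $p$ has classes of odd degree \cite[Theorem 0.1]{Tot2}; see also Lemma \ref{lem:wild}.

For $\Aff^1$-invariant theories, results of this type go back to Demazure \cite{Dem}; see \cite{Tot1} for Chow rings and \cite{CPZ} for oriented theories.
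Without $\Aff^1$-invariance, Totaro proved the formula for Hodge and de Rham cohomology \cite[Theorem 0.2]{Tot2}, and Kubrak and Prikhodko studied the prismatic case \cite{KP}.
Their methods rest on coherent cohomology.
As far as we know, the statement for general $E$ is new already for $\SL_2$.

The usual approximations of $\rB G$ by quotients of open subsets of representations are of no use here.
If $G$ is semisimple, they carry non-constant functions which $\rB G$ does not have.
We replace them as follows.
Let $F_{n,m}$ be the $n$-fold fiber power of the flag bundle with fiber $G/B$ associated with the tautological $T$-torsor on $(\PP^{m-1}_S)^r$.
It is a smooth projective $S$-scheme.

\begin{thm}[Theorem \ref{thm:model}]\label{thmB}
For every qcqs derived scheme $S$, the object $\rM(\Bz G)$ of $\MS_S$ is the geometric realization of a simplicial object whose $n$-th term is $\colim_m\rM(F_{n,m})$.
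\end{thm}

Theorem \ref{thmB} needs no orientation and inverts no prime, so one may hope for a similar description of the whole stack $\rB G$.
We say that an object of $\MSN_S$ is \textit{of projective type} if it lies in the localizing subcategory generated by the $\Sigma^n_{\PP^1}\rM(Y)$ with $n\in\ZZ$ and $Y$ smooth and projective over $S$.
Following \cite{AHI2}, we say that it is \textit{lisse} if it lies in the localizing subcategory generated by the dualizable objects.

\begin{thm}[Theorem \ref{thm:lisse}]\label{thmC}
For every qcqs derived scheme $S$, the following are equivalent:
\begin{enumerate}[label=\upshape{(\roman*)},leftmargin=*]
\item The torsion index $t$ is invertible on $S$.
\item $\rM(\rB G)\in\MSN_S$ is of projective type.
\item $\rM(\rB G)\in\MSN_S$ is lisse.
\end{enumerate}
\end{thm}

Here the coefficients are integral, and the condition concerns only the residue characteristics of $S$.
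To see what it gives, let $E$ be a module over the $\Aff^1$-invariant sphere.
It has an $\Aff^1$-colocalization $E^\dagger\to E$, which is an equivalence on smooth projective schemes \cite[Theorem 1.4]{AHI2}.
If $t$ is invertible on $S$, Theorem \ref{thmC} implies that $E^\dagger(\rB G)\simeq E(\rB G)$.
This does not compute $E^{**}(\rB G)$ when $t$ is not invertible in $E$, a problem which is open even for Chow rings, but it turns the computation into one in $\Aff^1$-homotopy theory.

The paper is organized as follows.
Section \ref{weight} extends the weighted homotopy invariance of \cite{AHI1} to Thom spectra.
Section \ref{flag} applies this to the Bruhat cells and proves Theorem \ref{thmB}.
Section \ref{demazure} computes the cohomology of $\Bz G$.
Section \ref{degree} studies the power maps of $\PP^1$ and finishes the proof of Theorem \ref{thmA}.
The two directions of Theorem \ref{thmC} are proved in Sections \ref{tame} and \ref{wild}.

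\subsubsection*{Convention}

Schemes are qcqs.
A \textit{stack} is a Zariski sheaf of spaces on $\Sm_S$, and algebraic stacks are regarded as stacks by restriction.
Quotient stacks are written with brackets.
We identify a vector bundle $V$ with its total space, and $\PP(V)$ parametrizes lines in $V$.
We write $E(\cX):=\map(\rM(\cX),E)$ for the mapping spectrum.
Power series rings are formed in the bigraded sense.

\section{Thom spectra and weighted homotopy invariance}\label{weight}

For a stack $\cX$, let $\MS(\cX):=\lim_{U\to\cX}\MS_U$, where $U$ runs over $\Sm_S$.
The pullback along $p\colon\cX\to S$ has the left adjoint $p_\sharp M=\colim_U(p_U)_\sharp M_U$, and $p_\sharp\one=\rM(\cX)$.
If $f\colon Y\to\cX$ is smooth and representable by schemes, then $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.
In this case we put $Y_+:=f_\sharp\one$ and $Y/Y':=\cofib(Y'_+\to Y_+)$.
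A vector bundle $V$ on $\cX$ gives two objects of $\MS(\cX)$,
\[
	\Th(V):=\PP(V\oplus\cO)/\PP(V),\qquad \widetilde V:=V/0,
\]
and $V_+\simeq\one\oplus\widetilde V$.
We write $\bP:=\Th(\cO)=\PP^1/\infty$.

We use the following results of \cite{AHI1}.
They are natural in the base, and therefore hold over stacks.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} The sections $0,\infty\colon\one\to\PP^1_+$ are homotopic \cite[Theorem 4.1]{AHI1}.
\item\label{M2} $\Th$ is a symmetric monoidal functor on vector bundles and inclusions of subbundles, and its values are invertible.
If $V$ is an extension of $V''$ by $V'$, then $\Th(V)\simeq\Th(V')\otimes\Th(V'')$ \cite[\S3, \S7]{AHI1}.
\item\label{M3} The map $(\Aff^\infty-0)_+\to\Aff^\infty_+$ is an equivalence \cite[Theorem 1.5(iv)]{AHI1}.
\end{enumerate}
By \ref{M2}, $\Th(\xi)$ is defined for a formal difference $\xi$ of vector bundles.
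For a line bundle $L$ we have
\begin{equation}\label{eq:dual}
	\Th(L)\simeq\Th(L^{-1}),
\end{equation}
because both sides are the fiber of $\PP(L\oplus\cO)_+\to\one$.

Let $q\colon\PP^1\times\cX\to\cX$ be the projection and $M\in\MS(\PP^1\times\cX)$.
For $a\in\{0,\infty\}$, restricting the unit $M\to q^*q_\sharp M$ to $\{a\}\times\cX$ gives a map $\iota_a\colon M_a\to q_\sharp M$.

\begin{lemma}\label{lem:twist}
Suppose that $M$ is a tensor product of objects $\Th(L(w))^{\otimes\pm1}$, where the $L$ are line bundles on $\cX$ and $w\in\ZZ$.
Then $\iota_\infty$ factors through $\iota_0$.
\end{lemma}
\begin{proof}
The assertion depends only on the class of $M$ in the group of invertible objects modulo those pulled back from $\cX$.
Let $\sigma(L,w)$ be the class of $\Th(L(w))$ in this group.
We have $\sigma(L,0)=0$, so the exact sequences
\[
	0\to L(w-1)\to L(w)^{\oplus2}\to L(w+1)\to0
\]
give $\sigma(L,w)=w\,\sigma(L,1)$.
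Moreover $-\sigma(L,1)=\sigma(L,-1)=\sigma(L^{-1},1)$ by \eqref{eq:dual}.
Hence we may assume that $M=\Th(V(1))$ for a vector bundle $V$ on $\cX$.

The projective bundle $\PP(V(1)\oplus\cO)=\PP(V\oplus\cO(-1))$ over $\PP^1\times\cX$ is the blowup of $\PP(V\oplus\cO^2)$ along $\PP(V)$, and the exceptional divisor is $\PP(V(1))$.
Elementary blowup excision gives $q_\sharp M\simeq\PP(V\oplus\cO^2)/\PP(V)$.
If $l_a\subset\cO^2$ is the line corresponding to $a$, then $\iota_a$ is induced by the inclusion of $\PP(V\oplus l_a)$.
Therefore
\[
	\cofib(\iota_0)\simeq\PP(V\oplus l_0\oplus l_\infty)/\PP(V\oplus l_0)=\Th(V\oplus l_0),
\]
and the map $M_\infty\to\cofib(\iota_0)$ is the map $\Th(V)\to\Th(V\oplus l_0)$ induced by the inclusion.
By \ref{M2} this is the tensor product of $\Th(V)$ with the zero section $\one\to\bP$, which is null by \ref{M1}.
\end{proof}

Let $T$ be a split torus and $\lambda$ a cocharacter of $T$.
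A representation of $T$ will always be a finite sum of characters.
We call it \textit{positive} (resp.\ \textit{negative}) if $\langle\chi,\lambda\rangle>0$ (resp.\ $<0$) for all its weights $\chi$.
For $M\in\MS(\rB T)$ we write $M_{hT}:=p_\sharp M$.
Thus $(X_+)_{hT}=\rM([X/T])$ for a smooth $T$-scheme $X$.
For $\xi=0$, the next lemma is the weighted homotopy invariance of \cite[\S4]{AHI1}.

\begin{lemma}\label{lem:weight}
If $V$ is a positive representation and $\xi$ is any virtual representation of $T$, then $(\widetilde V\otimes\Th(\xi))_{hT}=0$.
\end{lemma}
\begin{proof}
Let $\pi\colon\cV=[V/T]\to\rB T$ be the projection and $s$ its zero section.
We have to show that, for $E\in\MS_S$, a map $a\colon\pi^*\Th(\xi)\to E_\cV$ in $\MS(\cV)$ with $s^*a=0$ is zero.

Let $\chi_i$ be the weights of $V$.
A point of $\cV$ is a $T$-torsor, with associated line bundles $L_\chi$, together with sections $v_i$ of $L_{\chi_i}$.
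Let $z$ be a section of $\cO(1)$ on $\PP^1$ whose zero scheme is $0$, and define
\[
	h\colon\PP^1\times\cV\to\cV,\qquad
	(L_\chi,v_i)\mapsto\bigl(L_\chi(\langle\chi,\lambda\rangle),\ z^{\langle\chi_i,\lambda\rangle}v_i\bigr).
\]
Then $h_\infty\simeq\id$ and $h_0\simeq s\pi$.
Lemma \ref{lem:twist} applies to $M=h^*\pi^*\Th(\xi)$.
The map $q_\sharp M\to E_\cV$ adjoint to $h^*a$ restricts to $\pi^*s^*a=0$ along $\iota_0$ and to $a$ along $\iota_\infty$.
Hence $a=0$.
\end{proof}

\begin{definition}
Let $\cK_\lambda\subset\MS(\rB T)$ be the thick subcategory generated by the objects $V_+\otimes\Th(\xi)$ with $V$ positive and $\xi$ a virtual representation.
A map $f$ in $\MS(\rB T)$ is a \textit{$\lambda$-equivalence} if $(f\otimes K)_{hT}$ is an equivalence for every $K\in\cK_\lambda$.
\end{definition}

The subcategory $\cK_\lambda$ is closed under tensor products.
So $\lambda$-equivalences are stable under tensoring with objects of $\cK_\lambda$, and a tensor product of $\lambda$-equivalences between objects of $\cK_\lambda$ is again one.

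For a line bundle $L$, the complement of the zero section in $\PP(L\oplus\cO)$ is the line bundle $L^{-1}$, with origin at infinity.
Zariski excision thus gives a cofiber sequence
\begin{equation}\label{eq:theta}
	\Th(L)\xrightarrow{\ \theta_L\ }L/(L-0)\longrightarrow\Sigma\widetilde{L^{-1}}.
\end{equation}
For a sum of line bundles $N$, the tensor product of these maps is a map $\theta_N\colon\Th(N)\to N/(N-0)$ compatible with the zero sections.

\begin{corollary}\label{cor:purity}
Let $V$ be a positive and $N$ a negative representation.
Then $V_+\otimes N/(N-0)$ lies in $\cK_\lambda$, and the map $0\otimes\theta_N\colon\Th(N)\to V_+\otimes N/(N-0)$ is a $\lambda$-equivalence.
\end{corollary}
\begin{proof}
If $V'$ is positive, then $\widetilde V\otimes V'_+$ is a summand of $\widetilde{V\oplus V'}$.
So $\one\to V_+$ is a $\lambda$-equivalence by Lemma \ref{lem:weight}.
If $L$ is a negative character, then $L^{-1}$ is positive, and \eqref{eq:theta} shows that $\theta_L$ is a $\lambda$-equivalence between objects of $\cK_\lambda$.
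Now take tensor products.
\end{proof}

\section{Flag schemes}\label{flag}

We return to $T\subset B\subset G$, where we may assume $G\ne1$, and put $F:=G/B$.
We call the roots of $B$ positive, and fix a non-zero cocharacter $\lambda$ with $\langle\alpha,\lambda\rangle>0$ for all positive roots $\alpha$.
We also fix a basis $\chi_1,\dotsc,\chi_r$ of $X^*(T)$ with $\langle\chi_i,\lambda\rangle>0$.
To find one, take any basis with $\langle\chi_1,\lambda\rangle>0$ and add multiples of $\chi_1$ to the other members.
Put
\[
	V_m:=\bigoplus_iL_{\chi_i}^{\oplus m},\qquad
	V_m^\circ:=\prod_i(L_{\chi_i}^{\oplus m}-0),\qquad
	F_{n,m}:=[(F^n\times V_m^\circ)/T].
\]
The last of these is the smooth projective scheme of the introduction.

Enumerate $W=\{w_1,w_2,\dotsc\}$ by non-increasing length.
Let $F_{(i)}\subset F$ be the union of the Bruhat cells $Bw_jB/B$ with $j\le i$, which is open.

\begin{lemma}\label{lem:bruhat}
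The object $F_{(i)}/F_{(i-1)}$ of $\MS(\rB T)$ lies in $\cK_\lambda$.
There is a $\lambda$-equivalence
\[
	\Th(N_i)\to F_{(i)}/F_{(i-1)},
\]
where $N_i$ is a sum of negative roots, whose restriction to the zero section is the fixed point $w_i$.
In particular, $(F^n)_+\in\cK_\lambda$ for all $n\ge0$.
\end{lemma}
\begin{proof}
Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup, and let $w=w_i$.
The open subscheme $wU^-B/B$ is contained in $F_{(i)}$.
It is $T$-equivariantly isomorphic to
\[
	(U\cap wU^-w^{-1})\times(U^-\cap wU^-w^{-1})\simeq V\times N_i,
\]
where $V$ is a sum of positive roots and $N_i$ a sum of negative roots.
The cell $BwB/B$, which is the closed complement of $F_{(i-1)}$ in $F_{(i)}$, corresponds to $V\times0$.
By Zariski excision, $F_{(i)}/F_{(i-1)}\simeq V_+\otimes N_i/(N_i-0)$.
We conclude by Corollary \ref{cor:purity}.
\end{proof}

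\begin{lemma}\label{lem:TB}
For every $n\ge0$, the maps
\[
	\colim_m\rM(F_{n,m})\to\rM([F^n/T])\to\rM([F^n/B])
\]
are equivalences in $\MS_S$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bruhat} and Corollary \ref{cor:purity}, the projection
\begin{equation}\label{eq:hi}
	\rM([(F^n\times V)/T])\to\rM([F^n/T])
\end{equation}
is an equivalence for every positive representation $V$.
The map $\colim_m(V_m^\circ)_+\to\colim_m(V_m)_+$ is an equivalence in $\MS(\rB T)$.
Indeed, this can be checked after pullback along the Zariski local epimorphism $S\to\rB T$, where it follows from \ref{M3}.
Together with \eqref{eq:hi}, this shows that the first map is an equivalence.

The map $[F^n/T]\to[F^n/B]$ is a Zariski local epimorphism, and the $k$-th term of its \v{C}ech nerve is $[(F^n\times(B/T)^k)/T]$.
As a $T$-scheme, $B/T$ is the sum of the positive roots.
By \eqref{eq:hi}, each projection from the $k$-th term to the $0$-th term becomes an equivalence under $\rM$.
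So the \v{C}ech nerve becomes a constant simplicial object, and the second map is an equivalence.
\end{proof}

\begin{theorem}\label{thm:model}
The object $\rM(\Bz G)\in\MS_S$ is the geometric realization of a simplicial object whose $n$-th term is $\colim_m\rM(F_{n,m})$.
\end{theorem}
\begin{proof}
All $B$-torsors are Zariski locally trivial, and $\rB B\to\Bz G$ is a Zariski local epimorphism.
The $n$-th term of its \v{C}ech nerve is $[F^n/B]$.
Apply Lemma \ref{lem:TB}.
\end{proof}

\section{Demazure operators and characteristic classes}\label{demazure}

Let $E$ be an oriented ring spectrum in $\MS_S$ and $R:=E^{**}(S)$.
We use the projective bundle formula, the Thom isomorphism, the formal group law and the Whitney formula over stacks \cite[\S3, \S4]{AI2}, \cite[\S6]{AHI1}, and the fact that classes of bidegree $(2*,*)$ are central.
By Lemma \ref{lem:TB} for $n=0$,
\[
	\sR:=E^{**}(\rB B)=E^{**}(\rB T)=R[[x_1,\dotsc,x_r]],\qquad x_i=c_1(L_{\chi_i}).
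\]
Let $J=(x_1,\dotsc,x_r)$.
The associated graded ring for the $J$-adic filtration is $R[x]=R\otimes\Sym X^*(T)$, and the class of $c_1(L_\chi)$ in $J/J^2$ is $\chi$.
For $M\in\MS(\rB T)$ we write $E_T^{**}(M):=E^{**}(M_{hT})$.

\begin{lemma}\label{lem:free}
The $\sR$-module $E^{**}([F/B])=E_T^{**}(F_+)$ is free on $|W|$ elements of bidegrees $(2*,*)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bruhat}, $E_T^{**}(F_{(i)}/F_{(i-1)})$ is free on the Thom class of $N_i$.
It suffices to show that the boundary maps from $E_T^{**}(F_{(i-1)+})$ to this module vanish.
We use the argument of Atiyah and Bott \cite[\S13]{AB}.

Suppose first that $G$ is adjoint.
Then each root $\alpha$ belongs to a basis of $X^*(T)$, so $c_1(L_\alpha)$ is one of a system of variables for $\sR$, and is not a zero divisor.
The restriction of the Thom class to the fixed point $w_i$ is, up to a unit, a product of such elements.
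Hence $E_T^{**}(F_{(i)}/F_{(i-1)})\to E_T^{**}(F_{(i)+})$ is injective, as required.

In general, $T$ acts on $F$ through the maximal torus $T_\ad$ of the adjoint group.
Assume inductively that $E_T^{**}(F_{(i-1)+})$ is generated over $\sR$ by the image of $E_{T_\ad}^{**}(F_{(i-1)+})$.
The boundary map vanishes on these generators, so it is zero.
Since the Thom class also comes from $T_\ad$, the inductive assumption then holds for $F_{(i)}$.
\end{proof}

For a simple root $\alpha$, put $\partial_\alpha g:=(s_\alpha g-g)/\alpha$ for $g\in\Sym X^*(T)$, and extend $\partial_\alpha$ linearly to $R[x]$.
For each $w\in W$ fix a reduced word $w=s_{\alpha_1}\dotsm s_{\alpha_l}$, and put $\partial_w:=\partial_{\alpha_1}\dotsm\partial_{\alpha_l}$.
We lift these operators to $\sR$ by means of Bott--Samelson towers, as in \cite{Dem,CPZ}.
Only the projective bundle formula is needed for this.

Let $P_\alpha\supset B$ be the minimal parabolic subgroup attached to $\alpha$, and let
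\[
	p_1,p_2\colon\mathcal{B}_\alpha:=\rB B\times_{\rB P_\alpha}\rB B=[(P_\alpha/B)/B]\to\rB B
\]
be the projections.
The map $p_1$ is a $\PP^1$-bundle with the diagonal $\Delta$ as a section.
Put $\zeta:=c_1(\cO(\Delta))$.
Every class $z$ on $\mathcal{B}_\alpha$ is uniquely of the form $p_1^*a+p_1^*b\cdot\zeta$, and we set $\int_\alpha z:=b$.
This operation is defined on any base change of $p_1$ and commutes with base change.
Define
\[
	D_\alpha:=\textstyle\int_\alpha\circ\,p_2^*\colon\sR\to\sR,\qquad D_w:=D_{\alpha_1}\dotsm D_{\alpha_l}.
\]
We also write $p_1,p_2$ for the projections of $\rB B\times_{\Bz G}\rB B=[F/B]$, whose cohomology is an $\sR$-module through $p_1$.

\begin{lemma}\label{lem:dem}
\leavevmode
\begin{enumerate}[label=\upshape{(\roman*)},leftmargin=*]
\item $D_\alpha$ maps $J^d$ into $J^{d-1}$ and induces $\partial_\alpha$ on $R[x]$.
\item $D_\alpha$ vanishes on the image of $E^{**}(\Bz G)$.
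\item For each $w\in W$, there is an $\sR$-linear map $\int_w\colon E^{**}([F/B])\to\sR$ with $\int_w\circ\,p_2^*=D_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The bundle $p_{1*}\cO(\Delta)$ is an extension of $L_{-\alpha}$ by $\cO$, so $\zeta^2=c_1(L_{-\alpha})\zeta$.
Hence the subgroups $J^d\oplus J^{d-1}\zeta$ form a multiplicative filtration of $E^{**}(\mathcal{B}_\alpha)$, with associated graded ring $R[x][\zeta]/(\zeta^2+\alpha\zeta)$.
Comparing weights at the two $T$-fixed points of $P_\alpha/B$, we find
\[
	p_2^*L_\chi\simeq p_1^*L_{s_\alpha\chi}\otimes\cO((\partial_\alpha\chi)\Delta).
\]
So the ring map $p_2^*$ preserves the filtrations, and sends $\chi$ to $s_\alpha\chi+(\partial_\alpha\chi)\zeta$ on associated graded rings.
The map $g\mapsto s_\alpha g+(\partial_\alpha g)\zeta$ is an $R$-algebra map, because $\zeta^2=-\alpha\zeta$.
It is therefore the map induced by $p_2^*$.

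(ii) If $a$ comes from $\Bz G$, then $p_2^*a=p_1^*a$.

(iii) Pull back along the map
\[
	\rB B\times_{\rB P_{\alpha_1}}\rB B\times_{\rB P_{\alpha_2}}\dotsb\times_{\rB P_{\alpha_l}}\rB B\to[F/B]
\]
given by the first and last projections, and then apply $\int_{\alpha_l},\dotsc,\int_{\alpha_1}$ in turn.
\end{proof}

Let $\Lambda=\ZZ[1/t]$ and $\Lambda[x]=\Lambda\otimes\Sym X^*(T)$.
Demazure \cite[Th\'eor\`emes 2 and 3]{Dem} proved the following.
The ring $\Lambda[x]^W$ is a polynomial ring $\Lambda[f]=\Lambda[f_1,\dotsc,f_r]$, with $f_i$ homogeneous of degree $d_i$.
The $\Lambda[f]$-module $\Lambda[x]$ has a basis $(u_w)_{w\in W}$, with $u_w$ homogeneous of degree $\ell(w)$, such that
\begin{equation}\label{eq:uw}
	\partial_vu_w=\delta_{v,w}\qquad\text{whenever }\ell(v)\ge\ell(w).
\end{equation}
In particular $u_e=1$, where $e\in W$ is the identity.
For the rest of the section we assume that $t$ is invertible in $R$.
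We regard the polynomials $f_i$ and $u_w$ in $x_1,\dotsc,x_r$ as elements of $\sR$, and put $\sA:=E^{**}(\Bz G)$.

\begin{lemma}\label{lem:LH}
The elements $u_w$ form a basis of the $\sA$-module $\sR$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:dem}(i) and \eqref{eq:uw}, the matrix $(D_vu_w)_{v,w}$ is unitriangular modulo $J$, so it is invertible.
By Lemma \ref{lem:dem}(iii), it is the matrix of the composite
\[
	\textstyle\bigoplus_w\sR\xrightarrow{\ (p_2^*u_w)\ }E^{**}([F/B])\xrightarrow{\ (\int_v)\ }\bigoplus_v\sR.
\]
By Lemma \ref{lem:free}, both arrows are given by square matrices over the commutative ring $\sR^{2*,*}$.
So both are isomorphisms.

For $M\in\MS(\rB T)$, the products with the classes $p_2^*u_w$ define a map
\[
	\Phi_M\colon\textstyle\bigoplus_wE_T^{**}(M)\to E_T^{**}(M\otimes F_+).
\]
We have shown that $\Phi_\one$ is bijective.
By the Thom isomorphism, so is $\Phi_{\Th(N)}$ for every representation $N$.
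Bijectivity is stable under extensions, and it is invariant under $\lambda$-equivalences because $F_+\in\cK_\lambda$.
By Lemma \ref{lem:bruhat}, $(F^n)_+$ is a finite extension of objects each of which receives a $\lambda$-equivalence from some $\Th(N)$.
Hence $\Phi_{(F^n)_+}$ is bijective.

For a stack $\cX$ over $\Bz G$, the classes $u_w$ likewise define a map
\[
	\textstyle\bigoplus_wE^{**}(\cX)\to E^{**}(\cX\times_{\Bz G}\rB B).
\]
It is induced by a natural transformation between spectrum-valued functors which carry colimits in $\cX$ to limits.
It is bijective for $\cX=[F^n/T]$ by the above, and so for $\cX=[F^n/B]$ by Lemma \ref{lem:TB}.
Passing to the geometric realization gives the case $\cX=\Bz G$.
\end{proof}

\begin{theorem}\label{thm:borel}
Suppose that $t$ is invertible in $E^{0,0}(S)$.
Then restriction identifies $E^{**}(\Bz G)$ with the common kernel of the operators $D_\alpha$ on $E^{**}(\rB T)$.
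There are classes $y_i\in E^{2d_i,d_i}(\Bz G)$ with $y_i\equiv f_i$ modulo $J^{d_i+1}$, and for any such classes
\[
	E^{**}(\Bz G)=E^{**}(S)[[y_1,\dotsc,y_r]].
\]
\end{theorem}
\begin{proof}
We may assume $R\ne0$.
Let $\sA'\subset\sR$ be the common kernel.
It is closed and contains $\sA$, by Lemmas \ref{lem:dem} and \ref{lem:LH}.
For a non-zero $a\in\sR$, let $\operatorname{ord}(a)$ be its $J$-adic order and $\operatorname{in}(a)\in R[x]$ its leading form.

We claim that $\operatorname{in}(a)\in R[f]$ if $a\in\sA'$.
Write $\operatorname{in}(a)=\sum g_wu_w$ with $g_w\in R[f]$, and let $v$ have maximal length among the elements with $g_v\ne0$.
Then $\partial_v\operatorname{in}(a)=g_v$ by \eqref{eq:uw}.
But every $\partial_\alpha$ kills $\operatorname{in}(a)$ by Lemma \ref{lem:dem}(i), so $v=e$.

Since the $u_w$ are linearly independent over $R[f]$, no cancellation of leading forms can occur in a non-zero sum $\sum a_wu_w$ with $a_w\in\sA$.
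That is,
\begin{equation}\label{eq:in}
	\textstyle\operatorname{in}\bigl(\sum_wa_wu_w\bigr)=\sum'_w\operatorname{in}(a_w)u_w,
\end{equation}
where the second sum runs over those $w$ for which $\operatorname{ord}(a_w)+\ell(w)$ is minimal.

Let $a\in\sA'$, and write $a=\sum a_wu_w$ by Lemma \ref{lem:LH}.
If $a-a_e$ were non-zero, its leading form would lie in $R[f]$ by the claim and in $\sum_{w\ne e}R[f]u_w$ by \eqref{eq:in}, which is impossible.
Hence $\sA'=\sA$, and $\sA$ is complete for the induced filtration.
Next write $f_i=\sum a_wu_w$.
Then \eqref{eq:in} gives $\operatorname{in}(a_e)=f_i$, so we can take $y_i=a_e$.
The associated graded ring of $\sA$ is therefore $R[f]$.
For any choice of the $y_i$, the map $R[[y_1,\dotsc,y_r]]\to\sA$, with $y_i$ in filtration $d_i$, is a map of complete filtered rings which is bijective on associated graded rings.
So it is an isomorphism.
\end{proof}

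\begin{example}
The Chern classes of a representation restrict to the elementary symmetric functions in the first Chern classes of its weights.
So for $\GL_n$, $\SL_n$ and $\Sp_{2n}$ one can take as generators the classes $c_1,\dotsc,c_n$, the classes $c_2,\dotsc,c_n$, and the classes $c_2,c_4,\dotsc,c_{2n}$ of the standard representation, respectively.
\end{example}

\section{Power maps of the projective line}\label{degree}

For $n\ge1$, let $n_\epsilon$ be the class of the endomorphism $x\mapsto x^n$ of $\bP$ in the commutative ring $\pi_0\operatorname{End}(\one)$.
Clearly $(mn)_\epsilon=m_\epsilon n_\epsilon$.
For a unit $u$, let $\langle u\rangle$ be the class of $x\mapsto ux$.
The relations below are familiar from $\Aff^1$-homotopy theory, and Hoyois has established the Milnor--Witt relations in $\MS_S$ \cite{Hoy}.
We derive what we need from Lemma \ref{lem:weight}, since the construction is used again in Lemma \ref{lem:rigid}.

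\begin{lemma}\label{lem:eps}
Let $X\in\Sm_S$.
The following hold in $\MS_X$.
\begin{enumerate}[label=\upshape{(\roman*)},leftmargin=*]
\item Every monic polynomial of degree $n\ge1$ over $X$ induces $n_\epsilon$ on $\bP$.
\item There are maps $[u]\colon\Sigma\one\to\bP$ for the units $u$ on $X$, natural in $X$, such that
\[
	[uv]=[u]+\langle u\rangle[v],\qquad[u^n]=n_\epsilon[u].
\]
\item If $\gcd(n_1,\dotsc,n_k)$ divides $m$, then $m_\epsilon$ lies in the ideal generated by the $(n_i)_\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the universal line bundle on $\rB\Gm$.
By Lemma \ref{lem:weight} for $\lambda=\pm\id$, in $\MS(\rB\Gm)$ we have
\begin{equation}\label{eq:van}
	\map(\widetilde V\otimes\Th(\xi),\Th(\xi'))=0
\end{equation}
whenever the weights of $V$ are all positive or all negative.

(i) Let $V=L\oplus L^2\oplus\dotsb\oplus L^n$.
The universal monic polynomial $x^n+a_1x^{n-1}+\dotsb+a_n$ defines a map $V_+\otimes\Th(L)\to\Th(L^n)$.
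By \eqref{eq:van}, this is homotopic to the constant family $x^n$.
Forget the action and pull back along the map $X\to\Aff^n$ given by the coefficients.

(ii) Put $Q(L):=\cofib((L-0)_+\to\one)$, and let $j_L$ be the composite
\[
	\Th(L)\xrightarrow{\ \theta_L\ }L/(L-0)\longrightarrow Q(L).
\]
The cofibers of these two maps are $\Sigma\widetilde{L^{-1}}$ and $\Sigma\widetilde L$.
By \eqref{eq:van}, composition with $j_L$ is an equivalence on maps into any $\Th(\xi')$.
In particular, $j_L$ has a unique retraction $\beta_L$.
The maps $j_L$ and $j_{L^n}$ commute with the $n$-th power map $L\to L^n$, and hence so do $\beta_L$ and $\beta_{L^n}$.

Let $\beta\colon Q\to\bP$ be the map underlying $\beta_L$.
The boundary map $Q\to\Sigma(\Gm)_+$ has a unique retraction $\pi$ which vanishes on the point $1$.
We define $[u]:=\beta\pi(u)$.
On $Q$, multiplication by $u$ sends $\pi(v)$ to $\pi(uv)-\pi(u)$, and the $n$-th power map sends $\pi(u)$ to $\pi(u^n)$.
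The two formulas follow, because $\beta$ is equivariant and commutes with power maps.

(iii) By \eqref{eq:dual} over $\rB\Gm$, we have $\langle u\rangle=\langle u^{-1}\rangle$, so $\langle u^2\rangle=1$.
Hence $[u^{n+2}]=[u^2]+[u^n]$.
For the universal unit, $[u]$ is the split epimorphism $\beta\pi\colon\Sigma(\Gm)_+\to\bP$.
It follows that $(n+2)_\epsilon=2_\epsilon+n_\epsilon$.
In particular $2_\epsilon^2=4_\epsilon=2\cdot2_\epsilon$.
So $\gamma:=2_\epsilon-1$ satisfies $\gamma^2=1$, and $n_\epsilon=1+\gamma+\dotsb+\gamma^{n-1}$.
Therefore $(a+b)_\epsilon=a_\epsilon+\gamma^ab_\epsilon$, and we conclude by the Euclidean algorithm.
\end{proof}

From now on we work in $\MSN$.

\begin{lemma}\label{lem:descent}
Let $S$ be a noetherian scheme, $m\ge1$, and $f\colon\cY\to\cX$ a morphism of stacks which is smooth and representable by schemes.
Assume that, for every $U\to\cX$ with $U\in\Sm_S$ and every $u\in U$, the fiber $\cY_u$ has points in finitely many finite separable extensions of $\kappa(u)$ whose degrees have greatest common divisor dividing $m$.
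Let $\cY_\bullet$ be the \v{C}ech nerve of $f$.
Then $|\rM(\cY_\bullet)|\to\rM(\cX)$ becomes an equivalence in $\MSN_S$ after inverting $m_\epsilon$.
\end{lemma}
\begin{proof}
For $U\to\cX$, put $C_U:=\cofib(|(\cY_\bullet\times_\cX U)_+|\to\one)\in\MSN_U$.
This is compatible with base change, and it vanishes if $U\to\cX$ lifts to $\cY$.
The cofiber of the map in the lemma is $\colim_U(p_U)_\sharp C_U$.
So it suffices to show that $m_\epsilon$ annihilates $C_U$ Nisnevich locally on $U$.

Let $u\in U$, and let $\kappa(u)[x]/(\phi)$ be a separable extension of degree $n$ in which $\cY_u$ has a point.
Lift $\phi$ to a monic polynomial over the henselization at $u$.
By Hensel's lemma, after replacing $U$ by a Nisnevich neighborhood of $u$, the zero scheme $D\subset\Aff^1_U$ of $\phi$ is finite \'etale over $U$ and $D\to\cX$ lifts to $\cY$.
Thus $C_D=0$.
The composite
\[
	\bP\xrightarrow{\ \phi\ }\bP\xrightarrow{\ \theta\ }\PP^1_U/(\PP^1_U-0)
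\]
factors through $\PP^1_U/(\PP^1_U-D)$.
Removing from $\Aff^1_D$ the complement of the diagonal in $D\times_UD$ gives a Nisnevich neighborhood $Z$ of $D$ in $\PP^1_U$.
Hence $\PP^1_U/(\PP^1_U-D)\simeq Z/(Z-D)$.
Since $Z$ is smooth over $D$, the tensor product of this object with $C_U$ is zero by the projection formula.
The map $\theta$ has a retraction, by the proof of Lemma \ref{lem:eps}(ii).
So $\phi\otimes C_U$ is zero, which means that $n_\epsilon$ annihilates $C_U$, by Lemma \ref{lem:eps}(i).
Do this for each of the given extensions and apply Lemma \ref{lem:eps}(iii).
\end{proof}

If $G\subset\GL_N$, then $\rB G=[(\GL_N/G)/\GL_N]$ is the Zariski local geometric realization of a simplicial smooth affine scheme defined over $\ZZ$.
The same is true of $\Bz G$.
So $\rM(\rB G)$ and $\rM(\Bz G)$ are compatible with arbitrary base change.

\begin{corollary}\label{cor:nis}
For every qcqs derived scheme $S$, the map $\rM(\Bz G)\to\rM(\rB G)$ becomes an equivalence in $\MSN_S$ after inverting $t_\epsilon$.
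In particular, $E^{**}(\rB G)\simeq E^{**}(\Bz G)$ for every oriented ring spectrum $E\in\MSN_S$ in which $t$ is invertible.
\end{corollary}
\begin{proof}
We may assume that $S=\Spec\ZZ$.
We check the hypothesis of Lemma \ref{lem:descent} for $S\to\rB G$ by Grothendieck's argument, cf.\ \cite[\S1]{Tot1}.
Let $P$ be a $G$-torsor over a field.
The line bundles $L_\chi$ are defined on $P/B$, so this smooth projective variety has a zero-cycle of degree $t$.
For a smooth variety, the greatest common divisor of the degrees of the closed points does not change if only separable points are allowed \cite[Theorem 9.2]{GLL}.
Over the residue field of a point of $P/B$, the torsor $P$ reduces to $B$ and is therefore trivial.
This proves the first assertion.

On $\PP^1$ we have $c_1(\cO(n))=nc_1(\cO(1))$, so $n_\epsilon$ acts on an oriented ring spectrum as $n$.
This gives the second assertion.
\end{proof}

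The proof of Theorem \ref{thmA} is now complete.
The next lemma is an auxiliary result for Theorem \ref{thmC}.
Statements of this kind go back to Weibel \cite{Wei}; see \cite{Sos} for localizing invariants and \cite{Bur} for motivic spectra.
We make no claim of novelty for it, but we prove the form that we need, by a version of the classical argument with Weil reciprocity.

\begin{lemma}\label{lem:rigid}
If $n$ is invertible on $S$, then $n_\epsilon$ acts invertibly on $\widetilde{\Aff}^1=\Aff^1/0$ in $\MSN_S$.
Consequently, $E/n_\epsilon$ is $\Aff^1$-invariant for every $E\in\MSN_S$.
\end{lemma}
\begin{proof}
Multiplication on $\Aff^1$ makes $\widetilde{\Aff}^1$ a ring, whose unit is the image of $\{1\}-\{0\}\colon\one\to\Aff^1_+$.
It suffices to show that $\{1\}-\{0\}$ is divisible by $n_\epsilon$.

Let $Z\to\PP^1$ be a Nisnevich neighborhood of the section $\infty$, and let $x\colon Z^\circ:=Z-\infty\to\Aff^1$ be the projection.
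For a map $c\colon\Sigma Z^\circ_+\to\bP$, consider the composite
\[
	\bP\to\PP^1/Z\simeq\Aff^1/Z^\circ\to\Sigma Z^\circ_+
	\xrightarrow{(x,\id)}\Aff^1_+\otimes\Sigma Z^\circ_+
	\xrightarrow{\id\otimes c}\Aff^1_+\otimes\bP.
\]
It defines a map $\res(c)\colon\one\to\Aff^1_+$.
The operation $\res$ is linear over $\pi_0\operatorname{End}(\one_S)$ and compatible with refinement of $Z$.

We claim that $\res[x]=\{0\}$.
Take $Z=\PP^1-0$.
In the notation of the proof of Lemma \ref{lem:eps}, $\res[x]$ underlies the map
\[
	\Th(L)\xrightarrow{\ \theta_L\ }L/(L-0)\longrightarrow L_+\otimes Q(L)\xrightarrow{\id\otimes\beta_L}L_+\otimes\Th(L)
\]
in $\MS(\rB\Gm)$, where the middle arrow is induced by the diagonal $L-0\to L\times(L-0)$.
Decompose $L_+=\one\oplus\widetilde L$.
The first component of our map is $\beta_Lj_L=\id$.
The second is a map $b_L\colon\one\to\widetilde L$, and we have to show that its underlying map $b_\cO$ is zero.
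On $\PP^1$, compose $b_{\cO(-1)}$ with the map induced by a linear map $\cO(-1)\to\cO$ whose zero scheme is $0$.
The result is a map $\PP^1_+\to\widetilde{\Aff}^1$ which is zero at $0$ and equal to $b_\cO$ at $\infty$.
The claim follows from \ref{M1}.

The translation $x\mapsto x+1$ induces the identity of $\bP$ by Lemma \ref{lem:eps}(i).
So the claim also gives $\res[x-1]=\{1\}$.
Since $n$ is invertible, there is a Nisnevich neighborhood $Z$ of $\infty$ in $\PP^1-\{0,1\}$ on which $1-x^{-1}=v^n$ for a unit $v$.
On $Z^\circ$ we have $[x-1]-[x]=n_\epsilon\langle x\rangle[v]$ by Lemma \ref{lem:eps}(ii).
Hence $\{1\}-\{0\}=n_\epsilon\res(\langle x\rangle[v])$.
\end{proof}

\section{Moduli stack of torsors}\label{tame}

\begin{theorem}\label{thm:lisse}
For every qcqs derived scheme $S$, the following are equivalent:
\begin{enumerate}[label=\upshape{(\roman*)},leftmargin=*]
\item $t$ is invertible on $S$.
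\item $\rM(\rB G)\in\MSN_S$ is of projective type.
\item $\rM(\rB G)\in\MSN_S$ is lisse.
\end{enumerate}
\end{theorem}

Smooth projective schemes are dualizable \cite[Theorem 1.1]{AHI2}, so (ii) implies (iii).
In this section we prove that (i) implies (ii), and in the next that (iii) implies (i).

Call $E\in\MSN_S$ \textit{null} if $E^{**}(Y)=0$ for all smooth projective $S$-schemes $Y$.
Then $M$ is of projective type if and only if $\map(M,E)=0$ for all null $E$.
A \textit{good compactification} of a smooth $S$-scheme is an open embedding into a smooth projective $S$-scheme whose complement is a relative strict normal crossings divisor.
It is \textit{equivariant} for a group action if the action extends and preserves each smooth component of the divisor.
Throughout this section, $S$ is an open subscheme of $\Spec\ZZ$.

We use the destackification theorem of Bergh and Rydh \cite[Theorem B and the remark on projectivity following it]{BeR}.
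Let $\cX$ be a smooth tame stack of finite presentation over $S$ with finite inertia, and $\mathcal{D}$ an ordered relative strict normal crossings divisor on it.
The theorem provides a birational sequence of blowups and root constructions $(\cX',\mathcal{D}')\to(\cX,\mathcal{D})$, where $\mathcal{D}'$ consists of the transform of $\mathcal{D}$ and the exceptional divisors, with the following properties.
The coarse space of $\cX'$ is smooth over $S$ and projective over that of $\cX$, and the image of $\mathcal{D}'$ in it is a relative strict normal crossings divisor.
The stack $\cX'$ is a gerbe over an iterated root stack along this image.
The construction is functorial for smooth stabilizer-preserving morphisms.

\begin{lemma}\label{lem:finite}
Let $\Gamma$ be a finite \'etale group scheme over $S$ whose order is invertible on $S$, and let $X$ be a smooth $\Gamma$-scheme with an equivariant good compactification $\bar X$.
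If $E\in\MSN_S$ is null and $\Aff^1$-invariant, then $E([X/\Gamma])=0$.
\end{lemma}
\begin{proof}
The spectrum $E$ vanishes on Thom spaces of vector bundles over smooth projective schemes.
By homotopy purity \cite[\S3, Theorem 2.23]{MV} and induction on the number of boundary components, it vanishes on every scheme with a good compactification, and on the Thom space of every vector bundle which extends to that compactification.

Choose an embedding $\Gamma\subset\GL_N$.
For $m\ge N$, let $A_m$ be the representation of $N\times m$ matrices and $A_m^\circ\subset A_m$ the locus of rank $N$.
Let $U_m\subset[(X\times A_m)/\Gamma]$ be the open locus of trivial stabilizers.
It is a scheme and contains the dense open $[(X\times A_m^\circ)/\Gamma]$.
The composite
\[
	\colim_m[(X\times A_m^\circ)/\Gamma]\to\colim_mU_m\to[X/\Gamma]
\]
is an $\Aff^1$-equivalence.
Indeed, its base change to a scheme is Zariski locally a projection with the $\Aff^1$-contractible fiber $\colim_mA_m^\circ$, cf.\ \cite[\S4.2]{MV}.
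So $E([X/\Gamma])$ is a retract of $\lim_mE(U_m)$, and it suffices to find a good compactification of $U_m$.

Apply destackification to $\cX=[(\bar X\times\PP(A_m\oplus\cO))/\Gamma]$, with $\mathcal{D}$ the complement of $[(X\times A_m)/\Gamma]$.
By functoriality for $\cX\leftarrow U_m\to S$, the sequence does not modify $U_m$.
So $\cX'-\mathcal{D}'$ is an open substack of $\cX-\mathcal{D}$ containing $U_m$.
It is a gerbe over its coarse space and has trivial stabilizers on a dense open, so all its stabilizers are trivial.
Hence $\cX'-\mathcal{D}'=U_m$, and the coarse space of $\cX'$ is a good compactification of $U_m$.
\end{proof}

The next lemma is an $\ell$-primary form of the reduction to finite subgroups of Chernousov, Gille and Reichstein \cite{CGR}.

\begin{lemma}\label{lem:sylow}
Let $\ell$ be a prime which is invertible on $S$, and let $m$ be the prime-to-$\ell$ part of $|W|$.
Then there is a finite \'etale subgroup scheme $\Gamma\subset G_S$ of $\ell$-power order such that $\rB\Gamma\to\rB G$ satisfies the hypothesis of Lemma \ref{lem:descent} for $m$.
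\end{lemma}
\begin{proof}
Let $N$ be the normalizer of $T$.
The finite group $N(\ZZ)$ is an extension of $W$ by $T(\ZZ)=\{\pm1\}^r$.
Let $\Gamma_0$ be a Sylow $\ell$-subgroup of $N(\ZZ)$.
Its image in $W$ has order $q=|W|/m$, and its intersection with $T(\ZZ)$ lies in $T[\ell]$.
Put
\[
	\Gamma_1:=T[\ell]\,\Gamma_0\ \subset\ \Gamma:=T[\ell q]\,\Gamma_0\ \subset\ N_\ell:=T\,\Gamma_0.
\]

Let $P'$ be an $N_\ell$-torsor over a field $K$, and $T'$ the twist of $T$ by $P'$.
The identification $N_\ell/\Gamma_1=T/T[\ell]\simeq T$ makes $P'/\Gamma_1$ a $T'$-torsor, and $P'/\Gamma$ is its $q$-th multiple in $H^1(K,T')$.
This group is killed by $q$, since $T'$ splits over a Galois extension of degree dividing $q$.
So $P'/\Gamma$ has a rational point.

Now let $P$ be a $G$-torsor over $K$.
The scheme $P/N$ parametrizes the maximal tori of the twist of $G$ by $P$, so it has a rational point \cite[XIV, 1.1]{SGA3}.
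The fiber of $P/N_\ell\to P/N$ over this point is \'etale of degree $m$.
Its residue fields are separable over $K$ and their degrees add up to $m$.
Over each of them $P$ reduces to $N_\ell$, and so $P/\Gamma$ acquires a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lisse}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
By base change we may assume that $S=\Spec\ZZ[1/t]$.
Let $E$ be null, and let $C$ be the cofiber of $\rM(\Bz G)\to\rM(\rB G)$.
By Theorem \ref{thm:model}, $E(\rB G)\simeq\map(C,E)$.
By Corollary \ref{cor:nis}, $C[t_\epsilon^{-1}]=0$.
So to prove $E(\rB G)=0$, it suffices to show that $t_\epsilon$ acts invertibly on $E(\rB G)$.
It is therefore enough to prove that $E'(\rB G)=0$, where $E':=E/\ell_\epsilon$ and $\ell$ is a prime divisor of $t$.

The spectrum $E'$ is null, and it is $\Aff^1$-invariant by Lemma \ref{lem:rigid}.
It is annihilated by $\ell_\epsilon^2$.
By Lemma \ref{lem:eps}(iii), $m_\epsilon$ acts invertibly on it for every $m$ prime to $\ell$.

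Let $Z$ be the center of $G$ and put $G':=(G\times T)/Z$, with $Z$ embedded antidiagonally.
This is a split reductive group with center $T$ and adjoint group $G_\ad$, and $G'/G=T_\ad$.
Thus $\rB G=[T_\ad/G']$, where $G'$ acts by translations.
Let $\Gamma\subset G'$ be given by Lemma \ref{lem:sylow}.
The map $[T_\ad/\Gamma]\to\rB G$ is a base change of $\rB\Gamma\to\rB G'$, so Lemma \ref{lem:descent} gives
\[
	E'(\rB G)\simeq\lim_{[n]\in\Delta}E'\bigl([(T_\ad\times(G')^n)/\Gamma^{n+1}]\bigr).
\]
Here the first factor of $\Gamma^{n+1}$ acts diagonally from the left, and the others act on the copies of $G'$ from the right.

By Lemma \ref{lem:finite}, it remains to find good compactifications of $T_\ad$ and $G'$ which are equivariant for $\Gamma$ and $\Gamma\times\Gamma$, respectively.
For $T_\ad$ we take a product of projective lines.
The wonderful compactification $\bar G_\ad$ is a $(G_\ad\times G_\ad)$-equivariant good compactification of $G_\ad$ over $\ZZ$; see \cite[Theorem 1.1]{Li} and \cite[Proposition 4.2]{Nat}.
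The $T$-torsor $G'\to G_\ad$ is $(\Gamma\times\Gamma)$-equivariant, so it corresponds to line bundles $L_1,\dotsc,L_r$ on $[G_\ad/(\Gamma\times\Gamma)]$.
These extend to the regular noetherian stack $[\bar G_\ad/(\Gamma\times\Gamma)]$, by taking reflexive hulls of coherent extensions.
The fiber product of the $\PP(L_i\oplus\cO)$ over $\bar G_\ad$ is the required compactification of $G'$.
\end{proof}

\section{Torsion primes}\label{wild}

In this section, $S=\Spec k$ for an algebraically closed field $k$ whose characteristic $p$ divides $t$.
Let $\fg=\Lie(G)$.
Totaro proved that $H^{>0}(G,k[\fg])\ne0$ \cite[Theorem 0.1]{Tot2}.
We need a variant of his result in which the class is detected by a unipotent element.

We use Luna's fundamental lemma, proved in characteristic $p$ by Bardsley and Richardson \cite{BaR}.
Let $\phi\colon X\to Y$ be a $G$-map of smooth affine varieties which is \'etale at $x$ and injective on $Gx$, and suppose that $Gx$ and $G\phi(x)$ are closed.
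The lemma says that there is $f\in k[X]^G$ with $f(x)\ne0$ such that $k[X]^G_f$ is \'etale over $k[Y]^G$ and $k[X]_f=k[Y]\otimes_{k[Y]^G}k[X]_f^G$.

\begin{lemma}\label{lem:wild}
There exist a finite cyclic $p$-group $\Pi\subset G(k)$ normalizing $T$, an element $x\in\Lie(T)^\Pi$, an integer $j$, and a class $c\in H^1(G,\Sym^j\fg^*)$, such that the image of $c$ in $H^1(\Pi,k)$ under restriction to $\Pi$ and evaluation at $x$ is non-zero.
\end{lemma}
\begin{proof}
For $x\in\Lie(T)$, let $H$ be the centralizer of $x$ in $G$.
Its identity component is reductive, with Lie algebra $\fh=\ker(\operatorname{ad}x)$.
Its component group is $W_x/W(\Phi_x)$, where $W_x$ is the stabilizer of $x$ and $\Phi_x$ is the set of roots vanishing on $x$ \cite[\S3]{Ste}.
We first recall why $x$ can be chosen so that $\pi_0H$ is a non-trivial $p$-group; this is due to Steinberg \cite{Ste}.

Since $p$ is a torsion prime, $G(\CC)$ has an elementary abelian $p$-subgroup which is not contained in a torus \cite{Bor}.
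Take a minimal one and a subgroup $A$ of index $p$ in it.
Then $A$ lies in a torus, say $T(\CC)$.
Its centralizer is disconnected, since otherwise a maximal torus of the centralizer would contain the whole minimal subgroup.
The component group is $W_A/W(\Phi_A)$, where $W_A$ is the pointwise stabilizer of $A$ and $\Phi_A$ is the set of roots trivial on $A$.
Identify $T(\CC)[p]$ with $X_*(T)/p\subset\Lie(T)$.
Let $x$ be a linear combination of a basis of $A$ whose coefficients in $k$ are linearly independent over $\mathbb{F}_p$.
Then $W_x=W_A$ and $\Phi_x=\Phi_A$, so $\pi_0H\ne1$.

If $w\in W_x$ has order prime to $p$, then $T^w$ is smooth, so $x$ lies in the Lie algebra of the torus $(T^w)^\circ$.
The centralizer of this torus is connected, lies in $H$, and contains a representative of $w$.
Thus $w$ is trivial in $\pi_0H$, and $\pi_0H$ is a $p$-group.

Choose a surjection $\psi\colon H\to\ZZ/p\subset k$, and an element of $H$ normalizing $T$ on which $\psi$ is non-zero.
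Let $\Pi$ be the group generated by its unipotent part.
Then the class $\psi\in H^1(H,k)$ has non-zero restriction to $\Pi$.
It remains to show that evaluation at $x$ gives a surjection $H^1(G,k[\fg])\to H^1(H,k)$, for then some homogeneous component of a lift of $\psi$ is the required class.

Let $X=G\times^H\fh$, and let $X\to\fg$ be the action map.
It is \'etale at $(1,x)$ because $\fg=\fh\oplus[\fg,x]$.
It maps the closed orbit of $(1,x)$ bijectively onto the orbit of the semisimple element $x$, which is closed.
By the fundamental lemma, flat base change and Shapiro's lemma, there is $f\in k[\fh]^H=k[X]^G$ with $f(x)\ne0$ and
\[
	H^1(G,k[\fg])\otimes_{k[\fg]^G}k[\fh]^H_f\simeq H^1(G,k[X]_f)\simeq H^1(H,k[\fh]_f).
\]
Evaluation at $x$ maps the last group onto $H^1(H,k)$, since it is split by the constants.
It sends $k[\fh]^H_f$ to scalars, so $H^1(G,k[\fg])$ already maps onto $H^1(H,k)$.
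\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lisse}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
Base change preserves lisse objects.
So it suffices to show that $\rM(\rB G)$ is not lisse over $k$.

The graded algebras $\bigoplus_j\Omega^j_{\log}[j]\to\bigoplus_j\Omega^j[j]$ of complexes of Nisnevich sheaves on $\Sm_k$ satisfy the projective bundle formula.
With the class $c_1(\cO(1))$, they define a map of ring spectra $\nu\to\mathrm{Hdg}$ in $\MSN_k$.
The target represents Hodge cohomology.
The source represents motivic cohomology modulo $p$ \cite{GL}, so it is $\Aff^1$-invariant.
If $M$ is dualizable, then $\nu\otimes M=\underline{\operatorname{Hom}}(M^\vee,\nu)$ is $\Aff^1$-invariant.
Since the generators $\Sigma^n_{\PP^1}\rM(X)$, $X\in\Sm_k$, are compact, $\Aff^1$-invariant objects are closed under colimits.
Hence $\nu\otimes M$ is $\Aff^1$-invariant for every lisse $M$.

Suppose that $\rM(\rB G)$ is lisse.
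Every Hodge cohomology class of $\rB G$ then factors through the $\Aff^1$-invariant spectrum $\nu\otimes\rM(\rB G)$.
So two maps $\cX\to\rB G$ which agree after $\Aff^1$-localization induce the same map on Hodge cohomology.

For an affine group scheme $A$ of finite type over $k$ with co-Lie complex $l_A$, there is a natural isomorphism $H^{i+j}(\rB A,\Omega^j)\simeq H^i(A,\Sym^jl_A)$ \cite[Theorem 3.1]{Tot2}.
Composing with $l_A\to\Lie(A)^*$ gives a natural map
\[
	\tau_A\colon H^{j+1}(\rB A,\Omega^j)\to H^1(A,\Sym^j\Lie(A)^*),
\]
which is bijective when $A$ is smooth.

Take $\Pi$, $x$ and $c$ as in Lemma \ref{lem:wild}.
Let $D:=T^\Pi$ be the fixed subscheme and $A:=D\times\Pi\to G$ the multiplication map.
Then $x\in\Lie(D)=\Lie(A)$.
The stack $\rB\Pi$ is $\Aff^1$-contractible, cf.\ \cite[\S4.3]{MV}.
Indeed, by the Artin--Schreier--Witt sequence it is the quotient of a group of truncated Witt vectors by an action of that same group, and so it is the Zariski local realization of a simplicial affine space.
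Hence the idempotent $\rB A\to\rB D\to\rB A$ becomes the identity after $\Aff^1$-localization.
It follows that the restriction of $\tau_G^{-1}(c)$ to $\rB A$ is pulled back from $\rB D$.

Applying $\tau_A$, we see that the image of $c$ in $H^1(A,\Sym^j\Lie(A)^*)$ comes from $H^1(D,\Sym^j\Lie(D)^*)$.
This group is zero because $D$ is diagonalizable.
Restricting to $\Pi$ and evaluating at $x$, we obtain a contradiction with Lemma \ref{lem:wild}.
\end{proof}

\end{document}
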